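# COMPOSED ENSEMBLES OF UNITARY MATRICES WITH A FROZEN FACTOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint distribution of all eigenvalues of products of random unitary matrices in total variation distance. Let a matrix be drawn once from CUE or COE, frozen, and multiplied by a diagonal matrix of $N$ independent phases. We prove that the average over the phases alone reproduces Dyson's distribution, with root mean square error asymptotic to $1/(e\sqrt N)$. Fewer than $N$ parameters cannot do this. We also treat seven composed ensembles whose eigenvalue distributions were conjectured by Poźniak, Życzkowski and Kuś. We prove these conjectures in the limit of large $N$ and find the exact leading error in each case.

## 1. Introduction

Products of unitary matrices describe kicked quantum systems, chaotic scattering and propagation on graphs. Poźniak, Życzkowski and Kuś [1] tabulated the joint probability distributions (JPD) of eigenvalues of such products. They proved that a CUE or COE matrix keeps its JPD when multiplied by a random diagonal unitary matrix. For other products they conjectured a canonical JPD from numerical data at large $N$, leaving open both a proof and the distribution of the matrix itself. They also observed that physical examples seem to need much less randomness than their ensembles contain.

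Ensembles in which only the diagonal phases are random were later studied by Tanner [2] and, by field theory, by Gnutzmann and Altland [3]. Prosen, Seligman and Weidenmüller [4] found long range deviations for two ensembles of [1]. Trace moments of twisted COE matrices were considered in [5]. Local universality is known for sums of randomly rotated matrices [6] and polynomials in Wigner matrices [7], and mixing of word measures was studied in [8]. These works concern correlations of a few levels, or averages over order $N^2$ parameters.

Here we control the whole spectrum, and show that $N$ parameters suffice. The starting point is the $L^2$ method of Diaconis and Shahshahani [9]. The main new ingredient is an estimate, uniform in $N$, for constant terms of Schur and zonal polynomials.

Section 2 recalls the canonical ensembles. Section 3 contains the results, their derivation and some applications, and Section 4 lists what remains open. Two appendices prove the technical estimates.

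## 2. Canonical ensembles and spherical functions

Throughout, $\beta\in\{1,2\}$, and $k$ is a Haar distributed matrix in $O(N)$ for $\beta=1$ and in $U(N)$ for $\beta=2$. Let $\mathbb T$ be the group of diagonal unitary matrices, $dt$ its uniform probability measure, and $\Delta(t)=\prod_{i<j}(t_i-t_j)$. A JPD is regarded as a symmetric measure on $\mathbb T$. For COE and CUE it equals

$$P_\beta=Z_\beta^{-1}|\Delta|^\beta dt,\qquad Z_x=\int|\Delta|^x dt=\frac{\Gamma(1+xN/2)}{\Gamma(1+x/2)^N}\quad(x>-2/N),\tag{2.1}$$

and the eigenvectors are distributed as the columns of $k$ [10].

A signature $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$ labels an irreducible representation $\pi_\lambda$ of $U(N)$, with character $\chi_\lambda$ and dimension $d_\lambda$. Only the representations $\pi_{2\lambda}$ contain an $O(N)$-invariant unit vector $v$, and it is unique up to a phase. Define

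$$\beta=2:\ \ \phi_\lambda=\chi_\lambda/d_\lambda,\ \ \delta_\lambda=d_\lambda^2;\qquad\quad \beta=1:\ \ \phi_\lambda(g^Tg)=\langle v,\pi_{2\lambda}(g)v\rangle,\ \ \delta_\lambda=d_{2\lambda}.$$

These are the normalized Schur and zonal polynomials in the eigenvalues. We use three standard facts [10, 11].

First, $|\phi_\lambda|\le1$, and the functions $\sqrt{\delta_\lambda}\,\phi_\lambda$ form an orthonormal basis of the symmetric functions in $L^2(P_\beta)$.

Second, let $H_s$ be the semigroup of Dyson's Brownian motion. It is reversible for $P_\beta$, and its Dirichlet form is $\int|\nabla u|^2dP_\beta$, with the gradient taken in the eigenphases. It satisfies

$$H_s\phi_\lambda=e^{-sE_\lambda}\phi_\lambda,\qquad E_\lambda=\sum_i\lambda_i^2+\frac\beta2\sum_{i<j}(\lambda_i-\lambda_j).\tag{2.2}$$

Third, for integers $\lambda_N<c\le\lambda_1$ put $j_c=\#\{i:\lambda_i\ge c\}$, and let $k_{[j]}$ consist of the first $j$ columns of $k$. Harish-Chandra's formula reads

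$$\phi_\lambda(t)=(\det t)^{\lambda_N}\;\mathbb E_k\prod_c\det\big(k_{[j_c]}^\dagger\,t\,k_{[j_c]}\big).\tag{2.3}$$

This has a probabilistic meaning, related to Keyl's measure [12]. Given $k$, choose independent sets $I_c$ of $j_c$ rows, each with probability equal to the squared modulus of the corresponding minor of $k_{[j_c]}$. By the Cauchy–Binet formula,

$$\phi_\lambda(t)=\mathbb E\prod_a t_a^{\mu_a},\qquad \mu=\lambda_N\mathbf 1+\sum_c\mathbf 1_{I_c},\qquad \mathbb E[\mu_a\mid k]=\sum_i\lambda_i|k_{ai}|^2.\tag{2.4}$$

## 3. Spectra of products of matrices

### 3.1 Notation

As in [1], the letters $U,S,O,D$ denote independent matrices from CUE, COE, the Haar measure on $O(N)$, and $dt$. Different indices indicate independent copies. We write $\|\cdot\|$ for the total variation norm of a measure and $d_{TV}(\nu,\nu')=\frac12\|\nu-\nu'\|$. Estimates refer to sufficiently large $N$, and $C$ denotes absolute constants.

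Let $\Lambda$ be the set of signatures with zero sum, and put $n=n(\lambda)=\sum_i\max(\lambda_i,0)$. Sums over $\lambda$ run over $\Lambda$. The central quantity is the constant term

$$a_\lambda=a^{(\beta)}_\lambda=\int\phi_\lambda\,dt=\mathbb P(\mu=0).$$

If $\Pi_{\mathbb T}$ is the projection on $\mathbb T$-invariant vectors, then $a^{(2)}_\lambda=\operatorname{tr}\Pi_{\mathbb T}/d_\lambda$ in $\pi_\lambda$, and $a^{(1)}_\lambda=|\Pi_{\mathbb T}v|^2$ in $\pi_{2\lambda}$.

The only signature with $n=1$ is $\alpha=(1,0,\dots,0,-1)$. By (2.3), $\phi_\alpha$ is an affine function of $|\operatorname{tr}t|^2$, and

$$F:=\sqrt{\delta_\alpha}\,\phi_\alpha=\frac{|\operatorname{tr}t|^2-m_\beta}{s_\beta},\qquad a_\alpha=N\,\mathbb E|k_{11}k_{1N}|^2=\frac1{N+3-\beta}.$$

Here $m_\beta$ and $s_\beta$ are the mean and standard deviation of $|\operatorname{tr}t|^2$ under $P_\beta$.

Under $P_\beta$ the traces $\operatorname{tr}t$ and $\operatorname{tr}t^2$ converge, with all moments, to independent centred complex Gaussians [13]. Since $\chi_{2\alpha}=\frac14|(\operatorname{tr}t)^2+\operatorname{tr}t^2|^2-|\operatorname{tr}t|^2$, it follows that

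$$\int|F|\,dP_\beta\to\frac2e,\qquad \int|\chi_{2\alpha}|\,dP_2\to K:=\mathbb E\Big|\tfrac14|z_1^2+\sqrt2z_2|^2-|z_1|^2\Big|,\tag{3.1}$$

where $z_1,z_2$ are independent standard complex Gaussians.

Finally, put $\rho_j=(N+1)/2-j$ and

$$q_\lambda=\prod_{j\le N/2}\frac{\rho_j}{\lambda_j+\rho_j}\quad\text{if }\lambda_j=-\lambda_{N+1-j}\text{ for all }j,\qquad q_\lambda=0\quad\text{otherwise}.\tag{3.2}$$

### 3.2 Results

For a fixed unitary matrix $X$, let $\nu_X$ be the JPD of $XD$. Rows A3 and B4 of the table in [1] say that the average of $\nu_X$ over CUE or COE is $P_\beta$. Our main result removes this average.

**Theorem 1.** *Let $X$ be drawn from COE ($\beta=1$) or CUE ($\beta=2$), and put $b(X)=(\sum_j|X_{jj}|^2-m_\beta)/s_\beta$. Then*

$$\mathbb E_X\big\|\nu_X-(1+b(X)F)P_\beta\big\|^2=O(N^{-2}),\qquad \mathbb E_X\,b(X)^2=\frac1{N+3-\beta}.$$

*In particular, for both values of $\beta$,*

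$$\lim_{N\to\infty}N\;\mathbb E_X\,d_{TV}(\nu_X,P_\beta)^2=e^{-2}.$$

The next two theorems concern conjectures $n_1$ to $n_4$ of [1], whose row labels we keep.

**Theorem 2.** *For each ensemble in Table 1, the JPD differs from the listed $P_\beta$ for every $N\ge2$. As $N\to\infty$, its total variation distance from $P_\beta$ is asymptotic to the entry in the last column.*

| Row | Ensemble | Limit | Basis function | Modulus of coefficient | Distance |
|---|---|---|---|---|---|
| C1 | $S_1S_2D$ | $P_2$ | $\chi_\lambda$ | $q_\lambda a^{(2)}_\lambda$ | $1/(eN)$ |
| C2 | $S_1S_2S_3$ | $P_2$ | $\chi_\lambda$ | $q_\lambda^2/d_\lambda$ | $1/(eN^2)$ |
| C4, C5 | $S^2D$, $SDS$ | $P_1$ | $\sqrt{\delta_\lambda}\,\phi_\lambda$ | $\sqrt{q_{2\lambda}}\,a^{(1)}_\lambda$ | $1/(eN)$ |
| D3 | $OS$ | $P_2$ | $\chi_{2\lambda}$ | $\sqrt{q_{2\lambda}/d_{2\lambda}}$ | $K/N^2$ |
| D4 | $OSD$ | $P_2$ | $\chi_{2\lambda}$ | $\sqrt{q_{2\lambda}/d_{2\lambda}}\;a^{(1)}_\lambda$ | $K/N^3$ |
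| D5 | $O_1DO_2$ | $P_2$ | $\chi_{2\lambda}$ | $a^{(1)}_\lambda$ | $K/(2N)$ |

*Table 1. Expansion of the JPD relative to $P_\beta$, with $\lambda\in\Lambda$. All other coefficients vanish.*

**Theorem 3.** *For large $N$, the matrices $S_1S_2S_3$, $S_1S_2D$ and $OSD$ have densities $f$ with respect to the Haar measure on $U(N)$. The integral $\int|f-1|^2$ is asymptotic to $N^{-2}$, $N^{-1}$ and $N^{-1}$, respectively.*

### 3.3 Remarks and proofs

**a) Constant terms.** Appendix A proves that, for fixed $m\ge1$ and $A\ge3/2$,

$$\sum_{m\le n(\lambda)\le N^A}a_\lambda=O(N^{-m}),\tag{3.3}$$

$$\sum_{n(\lambda)\ge m}a_\lambda^2=O(N^{-2m}),\qquad \sum_{n(\lambda)\ge m}d_\lambda^{-1}=O(N^{-2m}).\tag{3.4}$$

The cutoff in (3.3) is why a smoothing step is needed below. Already for $N=\beta=2$ the full sum is the divergent series $\sum_j1/(2j+1)$.

**b) A second moment identity.** Put $\hat\nu_X(\lambda)=\int\phi_\lambda\,d\nu_X$. It vanishes outside $\Lambda$, because the law of $D$ is invariant under scalar phases.

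For $\beta=2$ it equals $\operatorname{tr}(\pi_\lambda(X)\Pi_{\mathbb T})/d_\lambda$. For $\beta=1$ write $X=U^TU$ and $D=t^2$ with $t$ uniform. Then $XD$ is conjugate to $(Ut)^T(Ut)$, so $\hat\nu_X(\lambda)=\langle v,\pi_{2\lambda}(U)\Pi_{\mathbb T}v\rangle$. In both cases Schur orthogonality gives

$$\mathbb E_X\,\delta_\lambda|\hat\nu_X(\lambda)|^2=a_\lambda.\tag{3.5}$$

Since $\int|\operatorname{tr}XD|^2dD=\sum_j|X_{jj}|^2$, we have $\sqrt{\delta_\alpha}\,\hat\nu_X(\alpha)=b(X)$. This proves the formula for $\mathbb E\,b^2$.

**c) Smoothing.** We show that there is an absolute constant $B\ge4$ such that

$$\mathbb E_X\|\nu_X-H_s\nu_X\|^2=O(N^{-3})\qquad\text{for }s=N^{-B}.\tag{3.6}$$

Let $\omega(D)$ be the smallest gap between eigenphases of $XD$. Where $\omega>0$, first order perturbation theory gives the Jacobian matrix of the map from the phases of $D$ to the eigenphases. Its entries are $M_{ai}=|u_i(a)|^2$, where $u_i$ are the unit eigenvectors. Let $\sigma(D)$ be the smallest singular value of $M$, and put $\tau=N^{-50}$.

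For fixed $D$, the matrix $XD$ is conjugate by a diagonal matrix to a CUE or COE matrix. Hence $M$ is distributed as $(|k_{ai}|^2)$, and Appendix B gives $\mathbb P(\sigma\le2\tau)=O(N^{-3})$. The two-point correlation functions of $P_\beta$ are bounded by $CN^2$ [10], so also $\mathbb P(\omega\le2\tau)=O(N^{-3})$.

Let $\psi$ equal $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and be linear in between. Put $\zeta=\psi(\sigma/\tau)\psi(\omega/\tau)$. The discarded mass $r_X=\int(1-\zeta^2)\,dD$ satisfies $\mathbb E\,r_X^2\le\mathbb E\,r_X=O(N^{-3})$.

On the compact support of $\zeta$, the map to the spectrum is a local diffeomorphism. The image of $\zeta^2dD$ therefore has a density $g$ with respect to $P_\beta$ which is locally a finite sum $\sum_l w_l^2$. Each $w_l$ is a fixed constant times $\zeta\,(|\det M|\,|\Delta|^\beta)^{-1/2}$, evaluated on a local inverse branch.

On this support the eigenvalue gaps and the singular values of $M$ are at least $\tau$. So $M^{-1}$, the derivatives of the eigenprojections, and the gradients of $\zeta$, $\log|\det M|$ and $\log|\Delta|$ are bounded by a fixed power of $N$. We use $|\nabla\sqrt g|^2\le\sum_l|\nabla w_l|^2$ and change variables back to $D$. This gives

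$$\int|\nabla\sqrt g|^2dP_\beta\le N^{B_1}$$

with $B_1>0$ absolute, uniformly in $X$.

Let $\theta_s$ be the stationary Dyson motion. The Cauchy–Schwarz inequality and the spectral theorem give

$$\int|g-H_sg|\,dP_\beta\le\mathbb E|g(\theta_0)-g(\theta_s)|\le2\Big(\mathbb E\big|\sqrt g(\theta_0)-\sqrt g(\theta_s)\big|^2\Big)^{1/2}\le2(2sN^{B_1})^{1/2}.$$

The discarded part adds at most $2r_X$ to $\|\nu_X-H_s\nu_X\|$. Thus (3.6) holds with $B=B_1+4$.

**d) Proof of Theorem 1.** The measure $H_s\nu_X$ has density $\sum_\lambda e^{-sE_\lambda}\delta_\lambda\overline{\hat\nu_X(\lambda)}\,\phi_\lambda$. The terms with $n\le1$ give $1+e^{-sE_\alpha}b(X)F$, and $sE_\alpha\le2N^{1-B}$.

By (3.5), the remaining terms have mean squared $L^2$ norm

$$\sum_{n(\lambda)\ge2}e^{-2sE_\lambda}a_\lambda .$$

Take $A=B+3$. The part with $n\le N^A$ is $O(N^{-2})$ by (3.3). For $n>N^A$ we have $sE_\lambda\ge sn^2/N\ge nN^2$, while there are at most $(2n+1)^N$ signatures with a given $n$. That part is therefore exponentially small.

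Together with (3.6), this proves the first assertion. The limit follows from (3.1) and the triangle inequality. ∎

**e) The mean of a COE matrix.** Write $S=U^TU$, so that $\pi_\lambda(S)=\pi_\lambda(\bar U)^{-1}\pi_\lambda(U)$. By Schur's lemma the mean vanishes unless $\lambda$ is self-dual, that is, $\lambda_j=-\lambda_{N+1-j}$.

In the self-dual case $\pi_\lambda(\bar g)=J\pi_\lambda(g)J$ for a unitary involution $J$. Schur's lemma then gives

$$\mathbb E\,\pi_\lambda(S)=c_\lambda J,\qquad c_\lambda=\operatorname{tr}J/d_\lambda,\qquad c_\lambda^2d_\lambda=\mathbb E\chi_\lambda(S).\tag{3.7}$$

The last expectation equals $q_\lambda$, by a classical computation. For ordered eigenphases, $|\Delta|\chi_\lambda$ is a fixed constant times $\det(e^{i\ell_j\theta_l})$, where $\ell=\lambda+\rho$. De Bruijn's formula [14] turns its integral into the Pfaffian with entries

$$\iint_{[0,2\pi]^2}\operatorname{sgn}(y-x)\,e^{i\ell_jx+i\ell_ly}\,dx\,dy=\frac{4\pi}{i\ell_j}\,\mathbf 1_{\ell_j+\ell_l=0}\qquad(\ell_j\ell_l\ne0).$$

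For odd $N$, the border of the Pfaffian removes the index with $\ell_j=0$. Dividing by the value at $\lambda=0$ gives (3.2).

**f) Proof of Theorem 2.** The mean of a product of independent matrices in a representation is the product of their means. These are (3.7) for $S$ and $\Pi_{\mathbb T}$ for $D$. For $O$ the mean is the projection on $v$ in $\pi_{2\lambda}$, and zero in all other representations. Since $J$ commutes with $O(N)$, we have $Jv=\pm v$.

Taking traces gives the coefficients of the five $P_2$ rows. For example, in C2 we get $c_\lambda^3\operatorname{tr}J=q_\lambda^2/d_\lambda$. In C4 and C5, both matrices are conjugate to $(St)^T(St)$ with $D=t^2$. The mean of $\phi_\lambda$ is thus $\langle v,c_{2\lambda}J\Pi_{\mathbb T}v\rangle=\pm c_{2\lambda}a^{(1)}_\lambda$.

In every row the coefficient at $\lambda=\alpha$ is nonzero, so the JPD is not $P_\beta$. Its size follows from

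$$q_\alpha\to1,\qquad q_{2\alpha}\to1,\qquad a_\alpha\sim1/N,\qquad d_\alpha\sim N^2,\qquad d_{2\alpha}\sim N^4/4.$$

We bound the other terms by (3.4), using $q_\lambda,a_\lambda\le1$ and $n(2\lambda)=2n(\lambda)$. The terms with $n(\lambda)\ge2$ have $L^2$ norm $O(N^{-2})$ in C1, C4, C5 and D5, and $O(N^{-4})$ in C2, D3 and D4. In each case this is negligible compared with the term $\lambda=\alpha$. The $L^1$ norm of that term is given by (3.1). ∎

**g) Proof of Theorem 3.** By Plancherel's theorem, $\int|f-1|^2$ is the sum over nontrivial irreducible representations of $\dim\pi\,\|\mathbb E\pi\|_{HS}^2$, and the density exists when this sum is finite. The three sums are

$$\sum_{\lambda\ne0}q_\lambda^3/d_\lambda,\qquad \sum_{\lambda\ne0}q_\lambda^2a^{(2)}_\lambda,\qquad \sum_{\lambda\ne0}q_{2\lambda}a^{(1)}_\lambda .$$

The terms $\lambda=\alpha$ give the stated asymptotics. The rest of the first sum is $O(N^{-4})$ by (3.4). In the other two, the range $2\le n\le N^{3/2}$ contributes $O(N^{-2})$ by (3.3).

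For larger $n$, note that the numbers $\lambda_j+\rho_j$ in (3.2) are distinct and that $\prod_{j\le N/2}\rho_j\le\lfloor N/2\rfloor!$. Hence $\sum_{n\le R}q_\lambda\le(C\log R)^N$ for $R\ge N$. By Lemma A2, a shell $R<n\le2R$ with $R\ge N^{3/2}$ contributes at most $(C\log R)^N(R/N)^{-c_0N}$. The sum over dyadic $R$ is exponentially small. ∎

### 3.4 Physical applications

The number of parameters in Theorem 1 is minimal. The spectra of a smooth family with fewer than $N$ real parameters form a set of $P_\beta$-measure zero, so their distribution is at distance one from $P_\beta$.

Consider a kicked system with Floquet operator $Xe^{ixH}$, where $H$ is real diagonal with rationally independent entries. By the Kronecker–Weyl theorem, long averages over the period $x$ converge to averages over $\nu_X$. For a typical fixed kick $X$, the average of every continuous $[0,1]$-valued function of the whole spectrum is therefore within $O(N^{-1/2})$ of its canonical value. This gives a precise form to the observation in [1] that little randomness is needed.

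The same theorem concerns the multiplicative inverse eigenvalue problem, usually studied over algebraically closed fields [15]. For a typical unitary $X$, the spectra attainable by changing only the phases of its columns have CUE probability $1-O(N^{-1/2})$.

## 4. Concluding remarks

Rows D7, D8, D9, D11 and D12 of [1] are not treated here. Two of them behave differently from those in Table 1: by [4], the mean of $|\operatorname{tr}|^2$ tends to $3$ for D7 and to $2$ for D11, instead of the canonical values $2$ and $1$. Theorem 1 concerns typical $X$ and does not decide the case of any explicit matrix, such as the Fourier matrix.

## Appendix A. Constant terms of spherical functions

Let $\Pi_I$ denote the projection on the coordinates in $I$. For a random projection of rank $r$ in dimension $m$, the squared length of the image of a unit vector has the law $\mathrm{Beta}(\beta r/2,\beta(m-r)/2)$. We use the Chernoff bound

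$$\mathbb P\big(\mathrm{Beta}(p,p')\le x\big)\le\big(ex(p+p')/p\big)^p.\tag{A.1}$$

**Lemma A1.** *If $1\le n\le N/10$, then $a_\lambda\le(4n/N)^n$.*

*Proof.* In (2.4) we have $\mu=\sum_{c\ge1}\mathbf 1_{I_c}-\sum_{c\le0}\mathbf 1_{I_c^{\,\complement}}$, and each sum has total mass $n$. The first sum involves only the first $n$ columns of $k$. Complementary minors of a unitary matrix have equal moduli, so the second involves only the last $n$ columns.

Condition on the first $n$ columns and on the first sum. Its support $G$ has at most $n$ elements. The event $\mu=0$ forces every $I_c^{\,\complement}$ with $c\le0$ to lie in $G$.

By the Cauchy–Binet formula and Hadamard's inequality, this has probability, given $k$, at most $\prod_{\lambda_i<0}|\Pi_Gk_i|^{2|\lambda_i|}$, where $k_i$ is the $i$th column. By Hölder's inequality the mean of this product is at most $\mathbb E|\Pi_Gu|^{2n}$, with $u$ uniform on the sphere of an $(N-n)$-dimensional subspace. There $\Pi_G$ compresses to a positive contraction of rank at most $n$. Hence

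$$a_\lambda\le\prod_{i=0}^{n-1}\frac{\beta n/2+i}{\beta(N-n)/2+i}\le\Big(\frac{3n}{N-n}\Big)^n.\qquad∎$$

**Lemma A2.** *There is an absolute $c_0>0$ such that $a_\lambda\le(1+n/N)^{-c_0N}$ for $n\ge N/10$.*

*Proof.* Put $Y=k^\dagger tk$, with $t$ uniform. Let $Y_j$ be its upper left $j\times j$ corner and $B_j$ the block below it. Then $|\det Y_j|^2=\det(1-B_j^\dagger B_j)\le e^{-\|B_j\|_{HS}^2}$. So (2.3) gives

$$a_\lambda\le\mathbb E\exp\Big(-\frac12\sum_{i<l}(\lambda_i-\lambda_l)|Y_{li}|^2\Big).$$

Let $h=\lfloor N/2\rfloor$. Keeping only the pairs $i\le h\le l$, we bound the sum below by

$$\sum_{i<h}(\lambda_i-\lambda_h)\sum_{l\ge h}|Y_{li}|^2+\sum_{l>h}(\lambda_h-\lambda_l)\sum_{i\le h}|Y_{li}|^2 .$$

The weights add up to $\sum_i|\lambda_i-\lambda_h|\ge n$. Each inner sum dominates a copy of $\xi=\sum_{l=2}^{h+1}|Y_{l1}|^2$. Jensen's inequality therefore gives $a_\lambda\le\mathbb E\,e^{-n\xi/2}$.

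Let $u$ be the first column of $k$, and put $z=\langle u,tu\rangle$ and $w=tu-zu$. Then $\xi\ge\frac12|w|^2\xi'$, where $\xi'$ is independent of $w$ with law $\mathrm{Beta}(\beta h/2,\beta(N-1-h)/2)$. For $\beta=1$ this follows by using the longer of $\operatorname{Re}w$ and $\operatorname{Im}w$.

Write $|u_a|^2=x_a/\Sigma$, where the $x_a$ are independent Gamma variables of shape $\beta/2$ and $\Sigma=\sum_ax_a$. Pairing the coordinates and using the arithmetic-geometric mean inequality,

$$|w|^2=\sum_a|u_a|^2|t_a-z|^2\ge\frac h{2\Sigma}\prod_{l=1}^hy_l^{1/h},\qquad y_l=\min(x_{2l-1},x_{2l})\,|t_{2l-1}-t_{2l}|^2 .$$

The $y_l$ are independent and identically distributed, with $\mathbb E\,y_l^{-1/4}<\infty$. Put $p=h/8$. Since $\mathbb E\,\Sigma^{2p}\le(2N)^{2p}$, the Cauchy–Schwarz inequality and (A.1) give $\mathbb E\,\xi^{-p}\le C_1^p$ with $C_1$ absolute.

Splitting at $\xi=1/(2C_1)$, or using $e^{-x}\le(p/x)^p$, we obtain

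$$a_\lambda\le\min\big\{e^{-n/(4C_1)}+2^{-p},\ (2C_1p/n)^p\big\}.$$

Use the first bound for $n\le CN$ and the second for $n>CN$, with $C$ large. ∎

The exponent in the next lemma is close to $2/N$, the abscissa of convergence of the Witten zeta function of $SU(N)$ [16].

**Lemma A3.** *Let $\gamma=2/(N+4)$. Then*

$$\int|\phi_\lambda|^{1/2}dt\le N^3d_\lambda^{-\gamma},\qquad \sum_{n(\lambda)\le R}d_\lambda^{-\gamma}\le C^NR^5\quad(R\ge N).$$

*Proof.* Put $p=1+\beta(N+2)/2$. Hölder's inequality and $|\phi_\lambda|\le1$ give

$$\int|\phi_\lambda|^{1/2}dt\le\Big(\int|\phi_\lambda|^2|\Delta|^\beta dt\Big)^{1/p}Z_{-2/(N+2)}^{\,1-1/p}.$$

The integral on the right is $Z_\beta/\delta_\lambda\le N!\,d_\lambda^{-\beta}$. Also $Z_{-2/(N+2)}\le N$ by (2.1), and $\beta/p\ge\gamma$. This proves the first bound.

For the second, put $\ell_i=\lambda_i+N-i$, so that $d_\lambda=\prod_{i<j}(\ell_i-\ell_j)/(j-i)$. The cubes $\ell+[0,1)^N$ are disjoint and lie in the ordered part of $[-3R,3R]^N$. On each cube $x_i-x_j\le2(\ell_i-\ell_j)$, whence $d_\lambda^{-\gamma}\le\prod_{i<j}(2N/(x_i-x_j))^\gamma$.

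Put $t_j=e^{i\pi x_j/3R}$. Then $|t_i-t_j|\le\pi|x_i-x_j|/3R$, so the sum is at most

$$\frac{(6R)^N}{N!}\Big(\frac{2\pi N}{3R}\Big)^{\gamma\binom N2}Z_{-\gamma}.$$

Now use $N-5\le\gamma\binom N2\le N$ and $Z_{-\gamma}\le N$. ∎

The factor $C^N$ in Lemma A3 is too large for (3.3). The next lemma supplies the missing cancellation. Fix $A$ and put

$$\eta=\min(c_0/8,\,1/20),\qquad \varepsilon=\frac{\eta}{10(A+1)},\qquad r=\lfloor\varepsilon N\rfloor,\qquad W(\lambda)=\lambda_{3r}-\lambda_{N+1-3r}.$$

**Lemma A4.** *Let $N$ be large in terms of $A$, and let $W=W(\lambda)>N^{1+\eta}$. Suppose that $t$ has $r$ disjoint pairs of entries at distance at least $\tau=N^{4/5}/W$. Then $|\phi_\lambda(t)|\le N^{-\eta r/10}$.*

*Proof.* Restriction to $U(2)\times U(N-2)$ gives

$$\phi_\lambda(t)=\mathbb E\,\phi_\kappa(t_1,t_2)\,\phi_{\lambda'}(t_3,\dots,t_N)\tag{A.2}$$

for a random pair of signatures $(\kappa,\lambda')$ with $\lambda_i\ge\lambda'_i\ge\lambda_{i+2}$. For $\beta=2$ the probabilities are relative dimensions. For $\beta=1$ they are the squared norms of the components of $v$, each of which is again an invariant vector.

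We remove the $r$ pairs one at a time. By interlacing, every signature $\lambda'$ met before the last removal has length $N'\ge N/2$ and satisfies $\lambda'_r-\lambda'_{N'+1-r}\ge W$. It suffices to prove $\mathbb E|\phi_\kappa(t_1,t_2)|\le N^{-\eta/10}$ for the branching of any such $\lambda'$, when $|t_1-t_2|\ge\tau$.

Let $L$ be the root mean square of $\lambda'_i-\lambda'_l$ over the pairs $i<l$. Then $L\ge rW/N\ge\varepsilon W/2$. Apply (2.4) to $\lambda'$ and put $Q=\mathbb E[\mu_1-\mu_2\mid k]$. The sets $I_c$ are independent given $k$, and each is uniform unconditionally. Therefore

$$\mathbb E(\mu_1-\mu_2-Q)^2\le\sum_c\frac{j_c(N'-j_c)}{\binom{N'}2}=\frac{\sum_{i<l}(\lambda'_i-\lambda'_l)}{\binom{N'}2}\le L.$$

Rotating the first two rows of $k$ by $\pi/4$ shows that $Q$ has the law of $2z\sqrt V$, where

$$V=\sum_{i<l}|u_i|^2|u_l|^2(\lambda'_i-\lambda'_l)^2 .$$

Here $u$ is a uniform unit vector, and $z$ is an independent coordinate of a uniform unit vector in $\mathbb R^{\beta(N'-1)}$.

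We have $\mathbb E|z|^{-1/2}\le CN^{1/4}$ and $\mathbb E|u_1u_2|^{-1/2}\le CN^{1/2}$. Jensen's inequality gives $\mathbb E\,V^{-1/4}\le CL^{-1/2}$, and hence $\mathbb E|Q|^{-1/2}\le CN^{1/4}L^{-1/2}$. With $y=LN^{-1/2-\eta/4}$ we obtain

$$\mathbb P(|\mu_1-\mu_2|\le y)\le\mathbb P(|Q|\le2y)+L/y^2\le CN^{-\eta/8}+2\varepsilon^{-1}N^{-\eta/2}.$$

Put $j=\kappa_1-\kappa_2$. Every monomial $t_1^{\mu_1}t_2^{\mu_2}$ of $\phi_\kappa$ has $|\mu_1-\mu_2|\le j$. So by (A.2) the same bound holds for $\mathbb P(j\le y)$.

Write $|t_1-t_2|=2\sin x$. Up to a phase, $\phi_\kappa$ is $\sin((j+1)x)/((j+1)\sin x)$ for $\beta=2$, and the Legendre polynomial of degree $j$ in $\cos x$ for $\beta=1$. In both cases $|\phi_\kappa|\le(j\sin x)^{-1/2}$; see [17, Theorem 7.3.3] for the second. For $j>y$ this is at most $C\varepsilon^{-1/2}N^{-1/8}$. The required estimate follows. ∎

**Proof of (3.3).** A signature in $\Lambda$ is determined by two partitions of $n$, so there are at most $e^{6\sqrt n}$ with a given $n$. By Lemma A1, the range $m\le n\le N/10$ contributes at most

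$$\sum_{n\ge m}e^{6\sqrt n}(4n/N)^m(2/5)^{n-m}=O(N^{-m}).$$

By Lemma A2, the range $N/10<n\le N^{3/2}$ contributes an exponentially small amount.

It remains to consider $N^{3/2}<n\le R=N^A$. Our choice of $\varepsilon$ ensures $(2R+1)^{8r+1}\le N^{\eta N}$. Choosing first the outer $6r$ entries, we see that the number of signatures with $n\le R$ and $W(\lambda)\le W$ is at most

$$(2R+1)^{6r}\binom{W+N}N\le(2R+1)^{6r}\big(e(1+W/N)\big)^N.\tag{A.3}$$

By Lemma A2, those with $W(\lambda)\le N^{1+\eta}$ contribute at most $(2e)^NN^{(2\eta-c_0/2)N}$.

Now let $W(\lambda)=W>N^{1+\eta}$. If $t$ fails the hypothesis of Lemma A4, remove a maximal family of disjoint distant pairs. More than $N-2r$ entries remain, all within $\tau$ of each other. Such $t$ have measure at most $2^N\tau^{N-2r}$. Lemmas A3 and A4 then give

$$a_\lambda\le2^N\tau^{N-2r}+N^{3-\eta r/20}\,d_\lambda^{-\gamma}.$$

By (A.3) and $1/\tau\le W\le2R$, the first terms sum to at most $(4e)^NN^{(\eta-1/5)N}$. By Lemma A3, the second terms sum to at most $C^NR^5N^{3-\eta r/20}$. All three contributions are smaller than $e^{-N}$ for large $N$. ∎

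**Proof of (3.4).** Summing Lemmas A2 and A3 over dyadic shells gives

$$\sum_{n>N^{3/2}}a_\lambda^{1/2}d_\lambda^{-\gamma}\le e^{-2N}.\tag{A.4}$$

We have $a_\lambda^2\le N^3a_\lambda^{1/2}d_\lambda^{-\gamma}$, so the first estimate follows from (3.3) and (A.4).

Every $\lambda\in\Lambda$ has a zero weight, so $d_\lambda^{-1}\le a^{(2)}_\lambda$. In particular $d_\lambda^{-1}\le(a^{(2)}_\lambda)^{1/2}d_\lambda^{-\gamma}$. By (3.3) and (A.4), the terms with $n\ge2m$ sum to $O(N^{-2m})$. For the boundedly many terms with $m\le n<2m$, Weyl's formula shows that $d_\lambda$ is of order $N^{2n}$. ∎

## Appendix B. Random bistochastic matrices

**Lemma B.** *The smallest singular value $\sigma$ of $M=(|k_{ai}|^2)$ satisfies*

$$\mathbb P(\sigma\le\tau)\le CN^{46}\tau+N^{-3}\qquad(0<\tau<1).$$

*Proof.* We use a convexity argument in the spirit of Wegner estimates. Put

$$\mathcal M=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\qquad f(x)=\sqrt{x^2+\tau^2}.$$

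For $\xi$ in a Hilbert–Schmidt orthonormal basis of the Lie algebra, let $\partial_\xi$ be the derivative along $k\mapsto e^{x\xi}k$. In an eigenbasis of $\mathcal M$, with eigenvalues $x_i$,

$$\partial_\xi^2\operatorname{tr}f(\mathcal M)=\operatorname{tr}\big(f'(\mathcal M)\,\partial_\xi^2\mathcal M\big)+\sum_{i,l}\frac{f'(x_i)-f'(x_l)}{x_i-x_l}\,|(\partial_\xi\mathcal M)_{il}|^2,$$

where the quotient is read as $f''(x_i)$ when $x_i=x_l$.

The left side has mean zero, by invariance of the Haar measure. The first term on the right is at most $CN^2$ in modulus, since $|f'|\le1$. All terms of the last sum are nonnegative, since $f$ is convex.

Let $y,h$ be unit singular vectors of $M$ belonging to $\sigma$. If $\sigma\le\tau$, the diagonal term of the eigenvector $(y,h)/\sqrt2$ is at least $\langle y,\partial_\xi M\,h\rangle^2/(3\tau)$. Let $\hat y,\hat h$ be the diagonal matrices with entries $y,h$. Then $\langle y,\partial_\xi M\,h\rangle=\operatorname{tr}(\xi[k\hat hk^\dagger,\hat y])$, and the commutator belongs to the Lie algebra. Summing over $\xi$ gives

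$$\mathbb E\Big[\mathbf 1_{\sigma\le\tau}\,\big\|[\hat y,k\hat hk^\dagger]\big\|_{HS}^2\Big]\le CN^4\tau.\tag{B.1}$$

The matrix $M$ is bistochastic, so $y$ and $h$ have zero sum when $\sigma<1$. The ordered entries of each therefore contain a gap of at least $N^{-3/2}$. Let $I$ and $J$ be the sets of indices on one side of these gaps. Comparing entries, first in the standard basis and then in the basis of columns of $k$, we get

$$\big\|[\Pi_I,k\Pi_Jk^\dagger]\big\|_{HS}\le N^3\big\|[\hat y,k\hat hk^\dagger]\big\|_{HS}.\tag{B.2}$$

We now bound the left side from below for all nonempty proper subsets $I,J$. By passing to complements, and by the symmetry $k\mapsto k^\dagger$, we may assume $|J|\le|I|=m\le N/2$.

Let $Q=k\Pi_Jk^\dagger$, and let $u$ be a column of $k$ with index in $J$. The squared norm of the commutator is at least

$$|(1-Q)\Pi_Iu|^2=b(1-b)b'.$$

Here $b=|\Pi_Iu|^2$ has the law $\mathrm{Beta}(\beta m/2,\beta(N-m)/2)$. The factor $b'$ has the law $\mathrm{Beta}(\beta(N-|J|)/2,\beta(|J|-1)/2)$, with $b'=1$ if $|J|=1$.

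By (A.1), each of the three factors is below $N^{-12}$ with probability at most $(eN^{-11})^{m/2}$. There are at most $N^{2m}$ pairs $(I,J)$ for each $m$. So outside an event of probability

$$6\sum_{m\ge1}N^{2m}(eN^{-11})^{m/2}\le N^{-3},$$

the left side of (B.2) is always at least $N^{-18}$. The commutator in (B.1) then has norm at least $N^{-21}$, which proves the lemma. ∎
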